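# The Dwork quintic and its two curves: a proof by one double sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goutet proved that two factors of the zeta function of the Dwork quintic come from two explicit curves, as conjectured by Candelas, de la Ossa and Rodriguez Villegas. We give a short self-contained proof. One double sum is evaluated in both orders. One order gives the contribution of the quintic, and the other gives the equation of the curve.

## 1. The theorem and earlier proofs

Let $F=\mathbb F_q$ have characteristic different from $5$, and let $\psi\in F$. Consider the quintic
$$\mathcal M_\psi\subset\mathbb P^4:\qquad x_0^5+\dots+x_4^5-5\psi\,x_0\cdots x_4=0$$
and the affine curves
$$\mathcal A_\psi:\ y^5=x^2(1-x)^3(x-\psi^5)^2,\qquad \mathcal B_\psi:\ y^5=x^2(1-x)^4(x-\psi^5).$$

**Notation.** Fix a nontrivial additive character $\varphi$ of $F$. For a character $\eta$ of $F^*$ put $G(\eta)=\sum_{u\ne0}\eta(u)\varphi(u)$, so that $G(\mathbf 1)=-1$. Nontrivial multiplicative characters take the value $0$ at $0$. Besides orthogonality, we use only two standard facts about characters [BEW, §1.1]: for $\eta\neq\mathbf 1$ and $c\in F$,
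$$\sum_{u\ne0}\eta(u)\varphi(cu)=\eta^{-1}(c)\,G(\eta),\qquad G(\eta)G(\eta^{-1})=\eta(-1)\,q. \tag{1}$$
When $q\equiv1\pmod 5$, the letter $\chi$ denotes a character of order $5$, and $\sum_\chi$ runs over the four such characters. Note that $\chi(-1)=1$. The index $j$ runs over $\{0,\dots,4\}=\mathbb Z/5$.

**The terms $N_a$ and $N_b$.** Candelas, de la Ossa and Rodriguez Villegas [CORV] write
$$|\mathcal M_\psi(F)|=1+q+q^2+q^3-N_w-10qN_a-15qN_b+24N_{\rm sing}.$$
Here $N_w$ comes from the mirror and $N_{\rm sing}$ from the singular points. We use exactly the definitions of $N_a$ and $N_b$ in [G1].

* If $q\not\equiv1\pmod5$, then $N_a=N_b=0$.
* If $q\equiv1\pmod 5$ and $\psi=0$, then $N_a=N_b=-\frac2q\sum_\chi G(\chi)^2G(\chi^3)$.
* If $q\equiv1\pmod 5$ and $\psi\ne0$, then
$$-qN_a=2N_{(0,0,0,1,4),\chi}+2N_{(0,0,0,2,3),\chi},\qquad -qN_b=2N_{(0,0,1,1,3),\chi}+2N_{(0,0,1,2,2),\chi}.$$

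In the last case, for $s\in(\mathbb Z/5)^5$ with sum $0$,
$$N_{s,\chi}=\frac1{q-1}\sum_\eta q^{5-\nu-\delta}\,\frac{G(\eta^5)}{\prod_jG(\chi^{s_j}\eta)}\;\eta\big((5\psi)^{-5}\big). \tag{2}$$
The sum is over all characters $\eta$ of $F^*$. The integer $\nu$ counts the $j$ with $\chi^{s_j}\eta=\mathbf 1$, and $\delta$ is $1$ if $\nu=0$ and $0$ otherwise.

**Theorem** (Goutet [G1, Theorem 1]). *If $\psi\ne0$, then*
$$|\mathcal A_\psi(F)|=q-N_a,\qquad |\mathcal B_\psi(F)|=q-N_b .$$
*If $\psi=0$, then $|\mathcal A_0(F)|=q-\frac12N_a$ and $|\mathcal B_0(F)|=q-\frac12N_b$.*

Since $q$ is arbitrary, this covers every extension $\mathbb F_{q^r}$. Characteristic $2$ and the singular fibres $\psi^5=1$ are included.

**Earlier proofs.** For $\psi\neq0$, Goutet's proof has three steps.

1. Following Koblitz [Ko], expand the point count of each curve over all multiplicative characters, and convert the resulting Jacobi sums into Gauss sums.
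2. Rewrite (2) using the Davenport–Hasse multiplication formula.
3. Match the two expansions term by term, keeping track of the trivial characters.

He extended this method to Dwork hypersurfaces of prime degree in [G2]. The most direct later route I know combines Nakagawa's hypergeometric formula for the character components of the point count [N, §3.5] with Otsubo's reduction and Euler-sum formulas [O, §3.1]. It has the same three steps. Related point counts are due to McCarthy [M] and Goodson [Go], and Katz [K1] gives an $\ell$-adic treatment.

The multiplication formula itself has elementary proofs. Otsubo gives one in [O, Appendix]. Wu and Zhu [WZ, Theorem 18.92] deduce it from the Hasse–Davenport lifting theorem using power sums of roots.

**What is new.** The contribution here is the proof. We replace the expansion and matching by one interchange of summation (Proposition 4), which treats both curves at once. The curves are never expanded: three additive character sums force three variables to equal $1$, and what remains is the equation of the curve. For $\psi\ne0$ we need no Jacobi sums, no formula of Koblitz and no hypergeometric functions. Characters of order other than $1$ and $5$ appear only when we unwind the definition (2).

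The one auxiliary identity, Lemma 1, is Duke's evaluation of a multiple Salié sum. Duke [D] showed that it is equivalent to the multiplication formula, so we prove it in full. Our proof is a direct count of polynomials. It shares the use of power sums with [WZ], but needs neither the lifting theorem nor Gauss sums. The idea that an additive Fourier transform links Kloosterman sums to hypergeometric sums appears in $\ell$-adic form in [K2, Chapter 9].

Sections 2–4 contain the whole proof. Section 5, which the theorem does not need, also derives the point count of the quintic.

## 2. A count of polynomials

In Sections 2 and 3 we assume $q\equiv1\pmod5$.

**Lemma 1.** *For $a\in F^*$,*
$$\sum_{v_0\cdots v_4=a}\ \prod_j\chi^j(v_j)\varphi(v_j)=q^2\sum_{t^5=a}\varphi(5t).$$

*Proof.* All polynomials here are monic, lie in $F[T]$, and have nonzero constant term. For
$$f=\prod_i(T+x_i)=T^d+e_1T^{d-1}+\dots+e_d,\qquad\text{put}\quad f^\sharp=\prod_i(T+x_i^5).$$
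We claim that for every $g$,
$$\#\{f: f^\sharp=g\}=\sum_{g_0\cdots g_4=g}\ \prod_j\chi^j(g_j(0)). \tag{3}$$
The map $f\mapsto f^\sharp$ is multiplicative and sends each irreducible to a power of an irreducible. Both sides of (3) are therefore multiplicative over coprime factors of $g$, and we may take $g=P^n$ with $P$ irreducible of degree $d$.

Let $P(-\alpha)=0$ and $\omega=\chi(P(0))$. The possible irreducible factors $R$ of $f$ are the minimal polynomials of $-\beta$, where $\beta^5=\alpha$. Since $P(0)$ is the norm of $\alpha$,
$$\beta^{q^d-1}=\alpha^{(q^d-1)/5}=P(0)^{(q-1)/5}.$$
If $\omega=1$, the five $\beta$ lie in $\mathbb F_{q^d}$ and give five polynomials $R$ with $R^\sharp=P$. These are distinct because $P$ has simple roots. If $\omega\ne1$, the five $\beta$ are conjugate and give one $R$, with $R^\sharp=P^5$.

So the left side of (3) is the coefficient of $X^n$ in $(1-X)^{-5}$ or $(1-X^5)^{-1}$ respectively. In both cases this series is $\prod_j(1-\omega^jX)^{-1}$, which proves (3).

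Now multiply (3) by $\varphi(e_1(g))$ and sum over all $g$ of degree $5$ with $g(0)=a$.

On the right, $e_1(g)=\sum_je_1(g_j)$. If some $g_j$ has degree at least $2$, then $e_1(g_j)$ varies independently of $g_j(0)$, and the sum over it vanishes. Only the terms with every $g_j=T+v_j$ remain. They give the left side of the lemma.

On the left, we sum $\varphi(\sum x_i^5)$ over all $(e_1,\dots,e_5)\in F^5$ with $e_5^5=a$. Newton's formula reads
$$\sum x_i^5=5e_5-5e_2e_3-5e_1e_4+e_1\,(e_1^4-5e_1^2e_2+5e_2^2+5e_1e_3).$$
The sum over $e_4$ forces $e_1=0$. The sum over $e_3$ then forces $e_2=0$. What remains is $q^2\sum_{e_5^5=a}\varphi(5e_5)$. ∎

## 3. One sum in two orders

Assume $\psi\ne0$. For $y\in F^5$ define
$$E(y)=q^{-2}\sum_{w_0\cdots w_4=\psi^5}\ \prod_j\chi^j(w_j)\,\varphi(-w_jy_j).$$
The motivation is the inequality of arithmetic and geometric means. For positive reals, $5\psi(y_0\cdots y_4)^{1/5}$ is the minimum of the linear forms $\sum w_jy_j$ subject to $\prod w_j=\psi^5$. Part (a) below is a finite-field analogue. It lets us replace the monomial $5\psi x_0\cdots x_4$ by linear forms in the $y_j=x_j^5$.

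**Lemma 2.** *(a) If no $y_j$ is zero, then*
$$E(y)=\prod_j\chi^{-j}(y_j)\sum_{z^5=y_0\cdots y_4}\varphi(-5\psi z).$$
*(b) If $y_k=0$, then $E(y)=\prod_{j\ne k}\chi^{k-j}(y_j)$. In particular, $E(y)=0$ if two coordinates vanish.*

*Proof.* (a) Put $v_j=-w_jy_j$ and $t=-\psi z$ in Lemma 1.

(b) Since $\prod w_j$ is a fifth power, $\prod_j\chi^j(w_j)=\prod_{j\ne k}\chi^{j-k}(w_j)$. Now $w_k$ no longer occurs in the summand, and the other four variables range freely over $F^*$. Apply (1) to each of them, and use $G(\chi)G(\chi^4)\,G(\chi^2)G(\chi^3)=q^2$. ∎

Next we unwind the definition (2).

**Lemma 3.** *We have $qN_{s,\chi}=S_s+D_s$, where*
$$S_s=\sum_{z^5=y_0\cdots y_4\ne0}\varphi\Big(\sum_jy_j-5\psi z\Big)\prod_j\chi^{-s_j}(y_j),\qquad D_s=-\sum_{k\in\{s_0,\dots,s_4\}}\ \prod_jG(\chi^{k-s_j}).$$
*In $D_s$ each distinct value $k$ is taken once.*

*Proof.* By (1) and $G(\mathbf 1)^2=1$,
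$$q^{5-\nu}\Big/\prod_jG(\chi^{s_j}\eta)=\eta(-1)\prod_jG(\chi^{-s_j}\eta^{-1}).$$
Substitute $u=-5\psi z$ in the sum defining $G(\eta^5)$. The summand of (2) becomes $q^{-\delta}U(\eta)$, where
$$U(\eta)=\sum_{z\ne0}\eta(z^5)\varphi(-5\psi z)\ \prod_jG(\chi^{-s_j}\eta^{-1}).$$
We have $\delta=0$ exactly when $\eta=\chi^{-k}$ with $k\in\{s_0,\dots,s_4\}$. Hence
$$qN_{s,\chi}=\frac1{q-1}\sum_\eta U(\eta)+\sum_{k\in\{s_0,\dots,s_4\}}U(\chi^{-k}).$$
Expanding the Gauss sums and summing over $\eta$ turns the first term into $S_s$. The second term is $D_s$, because $\sum_{z\neq0}\varphi(-5\psi z)=-1$. ∎

Put
$$s(m)=(0,\,1,\,2-m,\,3+m,\,4),\qquad Q_m(x)=x^{4-m}(1-x)^{5-m}(x-\psi^5)^m .$$

**Proposition 4.** *For $m=2,3$ we have $N_{s(m),\chi}=q\sum_{x\in F}\chi(Q_m(x))$.*

*Proof.* Write $s=s(m)$, and consider
$$\Sigma=\sum_{y\in F^5}\chi^m(y_2)\,\chi^{-m}(y_3)\,\varphi(y_0+\dots+y_4)\,E(y).$$
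By the definition of $E$, this is a double sum over $y$ and $w$.

*Sum over $w$ first.* By Lemma 2(a), the $y$ with no zero coordinate contribute $S_s$. By Lemma 2(b), every other nonzero term has exactly one zero coordinate $y_k$, and necessarily $k\in\{0,1,4\}$. For each such $k$ we have $s_k=k$, and these terms add up to
$$\prod_{j\ne k}G(\chi^{k-s_j})=-\prod_jG(\chi^{k-s_j}).$$
The set of entries of $s$ is exactly $\{0,1,4\}$. So $\Sigma=S_s+D_s=qN_{s,\chi}$.

*Sum over $y$ first.* The sums over $y_0,y_1,y_4$ force $w_0=w_1=w_4=1$ and give a factor $q^3$. By (1), the sums over $y_2,y_3$ give $q\,\chi^{-m}(1-w_2)\chi^m(1-w_3)$. Thus
$$\Sigma=q^2\sum_{w_2w_3=\psi^5}\chi^2(w_2)\,\chi^3(w_3)\,\chi^{-m}(1-w_2)\,\chi^m(1-w_3).$$
With $w_2=x$ and $w_3=\psi^5/x$, the summand is $\chi(Q_m(x))$. Since $Q_m(0)=0$, we may include $x=0$. ∎

## 4. Proof of the theorem

If $q\not\equiv1\pmod5$, then $y\mapsto y^5$ is a bijection of $F$, so both curves have $q$ points, as required. Now let $q\equiv1\pmod 5$. Then any curve $y^5=Q(x)$ has
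$$q+\sum_\chi\sum_{x\in F}\chi(Q(x)) \tag{4}$$
affine points.

**The case $\psi\ne0$.** By (2), $N_{s,\chi}$ is unchanged when we permute the entries of $s$ or add the same constant to all of them. Also $N_{cs,\chi}=N_{s,\chi^c}$ for $c\ne0$. Up to permutation,
$$\begin{aligned}\pm s(2)&=(0,0,0,1,4),& \pm2s(2)&=(0,0,0,2,3),\\ \pm s(3)+1&=(0,0,1,2,2),&\qquad \pm2s(3)+3&=(0,0,1,1,3).\end{aligned}$$
So the definitions read $-qN_a=\sum_\chi N_{s(2),\chi}$ and $-qN_b=\sum_\chi N_{s(3),\chi}$. Proposition 4 gives
$$-N_a=\sum_\chi\sum_x\chi(Q_2(x)),\qquad -N_b=\sum_\chi\sum_x\chi(Q_3(x)).$$
The curve $\mathcal A_\psi$ is $y^5=Q_2(x)$. For $\mathcal B_\psi$, note that
$$\chi^2(Q_3(x))=\chi\big(x^2(1-x)^4(x-\psi^5)\big)$$
and that squaring permutes the four characters $\chi$. Both assertions now follow from (4).

**The case $\psi=0$.** This is the classical computation of [W], as in [G1]. The substitution $x\mapsto1-x$ identifies $\mathcal B_0$ with $\mathcal A_0:y^5=x^4(1-x)^3$. In
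$$G(\chi^4)G(\chi^3)=\sum_{u,v}\chi(u^4v^3)\varphi(u+v)$$
the terms with $u+v=0$ sum to zero. In the other terms put $(u,v)=(tx,t(1-x))$. This gives $G(\chi^4)G(\chi^3)=G(\chi^2)\sum_x\chi(x^4(1-x)^3)$. By (1),
$$\sum_x\chi\big(x^4(1-x)^3\big)=\frac1q\,G(\rho)^2G(\rho^3),\qquad\text{where }\rho=\chi^3.$$
Summing over $\chi$ and using (4), we get $|\mathcal A_0(F)|=q-\frac12N_a$. ∎

## 5. Complement: the point count of the quintic

The sums $S_s$ and $D_s$ arise directly when one counts points on $\mathcal M_\psi$. So the factorization of the zeta function can be obtained without the computation in [CORV]. Let $\mathcal Y_\psi\subset\mathbb P^5$ be the singular mirror, defined by
$$y_0\cdots y_4=z^5,\qquad y_0+\dots+y_4=5\psi z .$$

**Corollary.** *Let $\psi\ne0$. Put $\epsilon=1$ if $\psi^5=1$ and $q\equiv1\pmod5$, and $\epsilon=0$ otherwise. Then*
$$|\mathcal M_\psi(F)|=|\mathcal Y_\psi(F)|+10q\big(|\mathcal A_\psi(F)|-q\big)+15q\big(|\mathcal B_\psi(F)|-q\big)+24\,\epsilon\, q^2 .$$

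*Proof.* If $q\not\equiv1\pmod 5$, then $x\mapsto(x_0^5,\dots,x_4^5,x_0\cdots x_4)$ is a bijection between the $F$-points of the two affine cones, and we are done.

Let $q\equiv1\pmod 5$ and put $\Pi=1+q+q^2+q^3$. Counting the affine cone of $\mathcal M_\psi$ by orthogonality gives
$$q(q-1)\big(|\mathcal M_\psi(F)|-\Pi\big)=\sum_{t\ne0}\sum_{x\in F^5}\varphi\Big(t\sum_jx_j^5-5\psi t\prod_jx_j\Big).$$
Let $[s]$ run over the $125$ classes of tuples with sum $0$, modulo constant tuples.

For the terms with $\prod x_j\ne0$, put $y_j=tx_j^5$ and $z=t\prod x_j$. A solution of $z^5=\prod y_j\neq0$ arises $125(q-1)$ times if all the $\chi(y_j)$ are equal, and does not arise otherwise. This multiplicity equals $(q-1)\sum_{[s]}\prod_j\chi^{-s_j}(y_j)$. So these terms give $(q-1)\sum_{[s]}S_s$.

The terms with $\prod x_j=0$ give $\sum_{t\ne0}\big((1+\gamma_t)^5-\gamma_t^5\big)$, where
$$\gamma_t=\sum_{x\ne0}\varphi(tx^5)=\sum_{i\in\mathbb Z/5}\chi^i(t)G(\chi^{-i}).$$
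Adding $1$ to $\gamma_t$ removes the term $i=0$. After expanding, we get $-(q-1)\sum_s\prod_jG(\chi^{-s_j})$, summed over the tuples with sum $0$ that have a zero entry. This is $(q-1)\sum_{[s]}D_s$. By Lemma 3,
$$|\mathcal M_\psi(F)|=\Pi+\sum_{[s]}N_{s,\chi}.$$

The permutations of
$$(0,0,0,0,0),\ (0,0,0,1,4),\ (0,0,0,2,3),\ (0,0,1,1,3),\ (0,0,1,2,2),\ (0,1,2,3,4)$$
give $1,20,20,30,30,24$ distinct classes, which accounts for all $125$. The middle four types contribute $-10qN_a-15qN_b$, which the theorem evaluates.

For the zero class, note that $z^5=\prod y_j$ has $q^5$ solutions, and that $\sum_{\prod y_j=0}\varphi(\sum y_j)=1=D_0$. Counting the cone of $\mathcal Y_\psi$ by orthogonality therefore gives
$$|\mathcal Y_\psi(F)|=\Pi+(S_0+D_0)/q=\Pi+N_{0,\chi}.$$

For $s=(0,1,2,3,4)$, evaluate $\sum_{y\in F^5}\varphi(\sum y_j)E(y)$ in both orders, as in Proposition 4. Summing over $w$ first gives $S_s+D_s$. Summing over $y$ first forces every $w_j$ to equal $1$ and gives $\epsilon q^3$. Hence $N_{s,\chi}=\epsilon q^2$. ∎

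Write $P_{\mathcal C}(t)=(1-qt)Z_{\mathcal C}(t)$ for $\mathcal C=\mathcal A_\psi,\mathcal B_\psi$. Applying the corollary over all extensions of $F$ gives, for $\psi^5\ne0,1$,
$$Z_{\mathcal M_\psi}(t)=Z_{\mathcal Y_\psi}(t)\,P_{\mathcal A_\psi}(qt)^{10}\,P_{\mathcal B_\psi}(qt)^{15}.$$
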